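\documentclass[preprint,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\tg}{\tilde g}
\begin{document}

\title{The exact loss of regularity of regular black holes surrounded by quintessence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how singular the origin of a Bardeen-like black hole becomes when it is surrounded by Kiselev's quintessence. Let $-1<\omega<-1/3$ be the state parameter, $k$ the index of the core, and $\sigma=\min\{-(3\omega+1),k\}$. We prove that the spacetime has an extension with metric of H\"older class $\alpha$ if and only if $\alpha\le\sigma$. It has an extension with continuous metric of Sobolev class $W^{m,p}$, $m=1,2$, if and only if $m-3/p<\sigma$. No symmetry, causality condition or field equation is imposed on the extensions. In particular, the Bardeen-Kiselev solution with $\omega=-2/3$ has a Lipschitz extension but no $C^1$ one. We also show that the whole family has at most three horizons, rather than four, and that timelike geodesics branch at the origin.
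\end{abstract}

\maketitle

\section{Introduction}

Kiselev's anisotropic fluid \cite{Kiselev}, with state parameter $-1<\omega<-1/3$, is a common model of dark energy around a black hole. It is customarily called quintessence, although it is not a scalar field \cite{Visser}. The Bardeen black hole in this fluid was studied in \cite{Rodrigues}, and Maluf, Muniz and Santos \cite{Maluf} extended the solution to a two-index family of Bardeen-like cores. They noted that the fluid makes the Ricci scalar diverge at the origin, and they reported up to four horizons. The divergence was recently confirmed for the Bardeen core in \cite{Quyet}, where the horizon domain for $\omega=-2/3$ was also found in closed form.

However, a divergent curvature only excludes extensions with bounded second derivatives, and Einstein's equations make sense well below that level. The closest general analysis is that of Antonelli and Sebastianutti \cite{Antonelli}, who treat metric functions that are smooth in $r$ up to an overall power. When a linear term is present, as for $\omega=-2/3$, they find that the origin admits a $C^0$ extension but no $C^2$ one. This leaves a gap of two derivatives, and the other values of $\omega$ fall outside their class.

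The gap cannot be closed by inspecting one coordinate system, since H\"older extensions of a spacetime need not be even locally unique \cite{SbierskiU}. Invariant obstructions are known for continuous extensions of Schwarzschild \cite{Sbierski0}, for Lipschitz extensions with unbounded holonomy \cite{Sbierski1}, and for spherically symmetric Sobolev extensions of weak null singularities \cite{Cameron}. Others compare Lorentzian distances or volumes with those of model spaces \cite{GKS,BHS,Le}. To our knowledge, none of these works gives the optimal regularity of the centers considered here.

In the present work we find this regularity, in both the H\"older and the Sobolev scales, for the whole family of \cite{Maluf}. We show that proper times between events at a distance $\epsilon$ from the origin violate the parallelogram law by a relative amount of order $\epsilon^\sigma$, which a more regular extension cannot accommodate. Detecting curvature by proper times among finitely many events is an idea of Synge \cite{Synge}, and we borrow the use of timelike homotopies from \cite{Sbierski0}. Units with $c=G=1$ are used throughout.

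\section{Generalized Bardeen-Kiselev solution and its horizons}

The solution of \cite{Maluf} is
\begin{equation}\label{metric}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2Mr^k}{(r^{2n}+q^{2n})^{(k+1)/(2n)}}-ar^s ,
\end{equation}
where $M,q,a>0$, the indices $k,n$ are positive integers, and $s=-(3\omega+1)\in(0,2)$. The length $q$ is called $g$ in \cite{Maluf}; we keep that letter for the metric. The Bardeen core has $k=2$, $n=1$.

The horizons lie in $0<r<a^{-1/s}$ and solve
\begin{equation}
2M=\mu(r)\equiv(1-ar^s)\,r^{-k}(r^{2n}+q^{2n})^{(k+1)/(2n)} .
\end{equation}
The function $\mu$ goes from $+\infty$ to $0$ on this interval. With $u=(r/q)^{2n}$ we have
\begin{equation}
\frac{r\mu'}{\mu}=\frac{u-k}{1+u}-\frac{s\,ar^s}{1-ar^s}.
\end{equation}
This is negative for $u\le k$. For $u>k$ it has the sign of $\Psi(u)-aq^s$, where
\begin{equation}
\Psi(u)=\frac{u^{-s/(2n)}\,(u-k)}{(1+s)u+s-k}.
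\end{equation}
Now $\Psi$ is positive for $u>k$ and vanishes at $u=k$ and at infinity. Its critical points obey the quadratic equation $(u-k)[(1+s)u+s-k]=2n(k+1)u$. The left side is smaller than the right side at $u=k$, so exactly one root exceeds $k$, namely
\begin{equation}
u_c=\frac{\beta+\sqrt{\beta^2-4k(1+s)(k-s)}}{2(1+s)},\qquad \beta=2k+(k-1)s+2n(k+1).
\end{equation}

Thus, if $aq^s\ge\Psi(u_c)$, then $\mu$ is strictly decreasing and there is exactly one horizon. If $aq^s<\Psi(u_c)$, the equation $\Psi=aq^s$ has two roots. They correspond to radii $r_-<r_+<a^{-1/s}$, at which $\mu$ has its only local minimum and maximum. There are then three horizons for $\mu(r_-)<2M<\mu(r_+)$, two at the ends of this range, and one outside it. A fourth horizon never occurs. For the Bardeen core with $\omega=-2/3$ we get $u_c=(11+\sqrt{105})/4$ and $\Psi(u_c)\approx0.149$, in agreement with the cusp found in \cite{Quyet}.

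\section{Optimal regularity at the origin}

Near the origin, Eq.~(\ref{metric}) gives
\begin{equation}\label{cusp}
f=1-br^\sigma+o(r^\sigma),\qquad \sigma=\min\{s,k\}\in(0,2),\qquad b>0 .
\end{equation}
Here $b=a$ if $s<k$, $b=a+2M/q^2$ if $s=k=1$, and $b=2M/q^2$ if $s>k=1$.

Let $(\cM,g)$ be the maximal analytic continuation of (\ref{metric}) across its horizons \cite{Walker}, on which $r>0$. An \emph{extension} is a connected, time-oriented smooth four-manifold $\tilde\cM$ with a continuous Lorentzian metric $\tg$, together with a $C^1$ isometric embedding $\iota$ of $\cM$ onto a proper open subset, preserving the time orientation. Time orientability is no restriction, since one may pass to a double cover. We write $\cC^\alpha$ for $C^{0,\alpha}_{\rm loc}$ if $0<\alpha\le1$, and for $C^{1,\alpha-1}_{\rm loc}$ if $1<\alpha\le2$. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Let $0<\alpha\le2$, $m\in\{1,2\}$ and $1\le p<\infty$. The spacetime $\cM$ has an extension with}
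\begin{align}
\tg&\in\cC^\alpha &&\text{\emph{if and only if}}\quad \alpha\le\sigma,\label{holder}\\
\tg&\in C^1 &&\text{\emph{if and only if}}\quad \sigma>1,\label{cone}\\
\tg&\in C^0\cap W^{m,p}_{\rm loc} &&\text{\emph{if and only if}}\quad m-3/p<\sigma.\label{sobolev}
\end{align}

We begin with existence. In an innermost static region, introduce Cartesian coordinates $\mathbf x$ with $|\mathbf x|=r$, and let $\eta$ be the Minkowski metric. Then
\begin{equation}\label{cart}
g=\eta+(1-f)\,dt^2+\Big(\frac1f-1\Big)\frac{(\mathbf x\cdot d\mathbf x)^2}{r^2},\qquad
|\partial^l(g-\eta)|\le{\rm const}\; r^{\sigma-l}
\end{equation}
for $l=0,1,2$ and small $r$. We add the line $\mathbf x=0$, which we call the axis, and set $g=\eta$ on it.

For $\sigma\le1$ the bound $|g(\mathbf x)-g(\mathbf x')|\le{\rm const}\,|\mathbf x-\mathbf x'|^\sigma$ follows from the case $l=1$ when $|\mathbf x-\mathbf x'|\le\frac12\max(r,r')$, and from $l=0$ otherwise. For $\sigma>1$ the same argument applies to $\partial g$. Hence $g\in\cC^\sigma$. The weak derivatives up to second order are the pointwise ones, because the boundary terms on a cylinder $r=\epsilon$ are $O(\epsilon^{\sigma+1})$. Finally, $r^{(\sigma-m)p}$ is locally integrable in three dimensions when $m-3/p<\sigma$. This proves the three ``if'' statements.

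For the converse we first locate the boundary of an arbitrary extension. Minguzzi and Suhr \cite[Lemma 2.2 and Theorem 2.3]{Minguzzi}, improving on \cite{GLS}, proved that every extension contains a locally maximizing causal curve of finite positive length which lies in $\iota(\cM)$ except for one endpoint, on the boundary. Since $\cM$ is smooth, this curve is an incomplete timelike geodesic of $\cM$.

Such a geodesic must fall radially into the origin. Indeed, with energy $E$ and angular momentum $L$,
\begin{equation}\label{geo}
\dot r^2=E^2-f\,(1+L^2/r^2),\qquad \ddot r=-\tfrac12\big[f\,(1+L^2/r^2)\big]' .
\end{equation}
Since $s<2$, $r$ stays bounded for finite proper time. If $r$ is not bounded away from zero, then $L=0$ and $\dot r$ is bounded, so $r\to0$. Otherwise $r$ and $\dot r$ converge, say $r\to r_*>0$, and there are three cases.
\begin{itemize}
\item If $f(r_*)\ne0$, then $\dot t=E/f$ is bounded.
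\item If $f(r_*)=0$ and $E\neq0$, one Eddington-Finkelstein coordinate has the bounded derivative $(E\pm\dot r)/f=(1+L^2/r^2)/(E\mp\dot r)$.
\item If $f(r_*)=E=0$, uniqueness for (\ref{geo}) forces $f'(r_*)\neq0$, and the geodesic arrives at a bifurcation sphere.
\end{itemize}
In each case the geodesic has an endpoint in $\cM$, which is a contradiction.

Up to time reversal, the ``only if'' statements therefore follow from a local result, which holds for a wider class of metrics.

\medskip\noindent\textbf{Proposition.} \emph{On $N=\{t\in\mathbb R,\ 0<r<r_0\}$ let $g=-A\,dt^2+B\,dr^2+r^2d\Omega^2$, where $A(r),B(r)$ are smooth and positive and}
\begin{equation}\label{AB}
A=1-br^\sigma+o(r^\sigma),\qquad B=1+b'r^\sigma+o(r^\sigma),\qquad b\ne0,\quad 0<\sigma<2 .
\end{equation}
\emph{Let $\gamma$ be a future-directed radial timelike geodesic reaching $r=0$ in finite proper time, and suppose that $\iota\circ\gamma$ converges to a point $P$ of an extension of $N$. Then in no neighborhood of $P$ is $\tg$ of class $\cC^\alpha$ with $\alpha>\sigma$, of class $C^1$ with $\sigma\le1$, or of class $W^{m,p}$ with $m\in\{1,2\}$ and $m-3/p\ge\sigma$.}

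\section{Obstruction to more regular extensions}

We now prove the Proposition. Bars $|\cdot|$ denote Euclidean norms of vectors and operator norms of matrices. Choose an arbitrarily small chart $V=\{|y|<d\}$ centered at $P$, with $y^0$ increasing to the future and $|\tg-\eta|\le1/10$. Every future causal vector $X$ in $V$ then satisfies
\begin{equation}\label{star}
|X|\le2X^0,\qquad \sqrt{-\tg(X,X)}\le2X^0 .
\end{equation}
So both the displacement and the proper time along a future causal curve in $V$ are at most twice the increase of $y^0$.

\subsection{A tube around the axis lies in the chart}

Write $\gamma(t)=(t,r(t)\mathbf e)$ with $|\mathbf e|=1$. Since $\dot t=E/A$ is bounded, $t$ tends to a finite value $t_0$. Moreover $(dr/dt)^2=(A/B)(1-A/E^2)\to1-E^{-2}$, so that $|dr/dt|\le v<1$ near $t_0$. Fix $w\in(v,1)$, and reduce $r_0$ so that curves with $|d\mathbf x/dt|\le w$ are timelike.

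Take $t_1$ so close to $t_0$ that $|y(\iota\gamma(t))|<d/10$ and $|dr/dt|\le v$ for $t\ge t_1$, and $r(t_1)+t_0-t_1<r_0$. Let $t_1<t_2<t_0$. By (\ref{star}), a future timelike curve from $\iota\gamma(t_1)$ to $\iota\gamma(t_2)$ that lies in $V$ actually lies in the compact set $K=\{|y|\le d/2\}$. Hence, in a continuous family of future timelike curves in $N$ from $\gamma(t_1)$ to $\gamma(t_2)$, the members mapped into $V$ form an open and closed set.

We apply this twice. First, linear interpolation at fixed $t$ deforms $\gamma|_{[t_1,t_2]}$ into the straight segment with the same ends, through curves in $N$ of speed at most $v$. That segment is therefore mapped into $K$.

Second, let $D$ be the open convex set of events $z$, with times between $t_1$ and $t_2$, for which both legs of the broken line $\gamma(t_1)\to z\to\gamma(t_2)$ have speed less than $w$. This line meets the axis only if $z$ lies in the half-plane $\{\mathbf x=-\xi\mathbf e,\ \xi\ge0\}$. The half-plane has codimension two, so its complement in $D$ is connected and dense. The complement contains the midpoint of the straight segment. It follows that $\iota(D\cap N)\subset K$.

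Since $r(t_1)\le v(t_0-t_1)$, there is $t_*<t_0$ with $r(t_1)<w(t_*-t_1)$. For $t_2$ close enough to $t_0$, the set $D$ then contains the axis point $(t_*,\mathbf 0)$. After a time translation we have thus found a tube
\begin{equation}
Z=\{|t|<2\ell,\ 0<r<\ell\}
\end{equation}
on which $F=y\circ\iota$ is an injective, open, isometric $C^1$ map into $K$.

\subsection{Cells of controlled size}

We have no bound on the derivative of $F$, which could contain arbitrarily large boosts. The monotonicity of $F^0$ will replace such a bound. Set
\begin{equation}
C=\max\{3,56d/\ell\},\qquad \nu=\frac1{6C^2},\qquad \varrho=\nu\epsilon,\qquad \lambda=\epsilon^\sigma,
\end{equation}
with $\epsilon$ small. Only $\varrho$ and $\lambda$ depend on $\epsilon$, and all $O$ and $o$ symbols below refer to $\epsilon\to0$.

The worldline $\mathbf x=\epsilon\mathbf e_1$, $|t|\le\ell$, with $\mathbf e_1=(1,0,0)$, contains at least $\ell/(28\varrho)$ consecutive intervals of duration $28\varrho$. Along it $F^0$ increases by at most $d$ in total. Hence on at least $\ell/(56\varrho)$ of the intervals $F^0$ increases by at most $C\varrho$. We call these intervals \emph{good}.

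For a good interval with midpoint $t_c$, define rescaled coordinates and domains by
\begin{align}
z&=(t-t_c,\ \mathbf x-\epsilon\mathbf e_1)/\varrho, &\cB&=\{|z^0|<3C^2,\ |\mathbf z|<3C^2\},\\
\hat y&=(y-F(z_-))/\varrho, &Q&=(-4C,4C)^4,
\end{align}
where $z_\pm=(\pm14,\mathbf 0)$ are the ends of the interval. For small $\epsilon$, $\cB$ lies in $Z$ and $Q$ lies in $V$. We divide both metrics by $\varrho^2$, so their components are unchanged and (\ref{star}) still holds. Goodness means $\hat y^0(F(z_+))\le C$. By (\ref{AB}), uniformly on $\cB$,
\begin{equation}\label{h}
g=\eta+\lambda h+o(\lambda),\qquad
h=|\mathbf X|^\sigma\Big[b\,(dz^0)^2+b'\,\frac{(\mathbf X\cdot d\mathbf z)^2}{|\mathbf X|^2}\Big],\qquad \mathbf X=\mathbf e_1+\nu\mathbf z .
\end{equation}
The tensor $h$ is independent of $\epsilon$. It is smooth near the closure of $\cB$, where $|\mathbf X|\ge1/2$.

The key estimate is that $\tg$ cannot be nearly affine on $Q$.

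\medskip\noindent\textbf{Lemma.} \emph{There is no sequence $\epsilon\to0$, with one good interval and one affine symmetric matrix $T=T_0+\hat y^\mu T'_\mu$ for each $\epsilon$, such that $\sup_Q|\tg-T|\to0$ and}
\begin{equation}\label{delta}
\delta\equiv\int_{-4C}^{4C}\sup_{|\hat y^i|<4C}|\tg-T|\;d\hat y^0+S^2=o(\lambda),\qquad S=\max_\mu|T'_\mu| .
\end{equation}

We prove this in the next two subsections, assuming that such a sequence exists.

\subsection{Comparison of proper times}

We first remove the affine part of $\tg$. For small $\epsilon$ we have $|T_0-\eta|\le1/9$. The matrix $\Lambda=(\eta T_0)^{1/2}$, defined by the binomial series, is self-adjoint with respect to $\eta$. So it obeys $\Lambda^{\sf T}\eta\Lambda=T_0$ and $|\Lambda-I|\le1/9$. With $\Gamma=O(S)$ the Christoffel symbols of $T$ at $\hat y=0$, put
\begin{equation}
Y=\Phi(\hat y)=\Lambda\big[\hat y+\tfrac12\Gamma(\hat y,\hat y)\big].
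\end{equation}
Then $\Phi^*\eta=T+O(S^2)$ and $|D\Phi-I|\le1/4$ on $Q$. Thus $Y$ is a coordinate system on $Q$ whose range contains the ball $|Y|<3C$. By (\ref{star}), $Y^0$ increases along future causal curves. In these coordinates
\begin{equation}\label{kappa}
\tg=\eta+\kappa,\qquad \kappa_*\equiv\sup|\kappa|\to0,\qquad \int|\kappa|\,d\hat y^0=O(\delta),
\end{equation}
the integral being taken along any future causal curve in $Q$.

Consider the six events
\begin{equation}
\begin{aligned}
z_1&=(-10,1,0,0),& z_2&=(-6,0,0,0),& z_3&=(-2,0,-1,0),\\
z_4&=(2,0,1,0),& z_5&=(6,0,0,0),& z_6&=(10,0,0,1).
\end{aligned}
\end{equation}
Any two of $z_-,z_1,\dots,z_6,z_+$ are joined by a segment of speed at most $1/2$. Let $Y_i$ be the $Y$ coordinates of $F(z_i)$. For $i<j$ write $\Delta=z_j-z_i$, $\tilde\Delta=Y_j-Y_i$, and
\begin{equation}
\tau_{ij}^2=-\eta(\Delta,\Delta)\ge12,\qquad \tilde\tau_{ij}^2=-\eta(\tilde\Delta,\tilde\Delta),\qquad
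H_{ij}=\int_0^1h_{z_i+u\Delta}(\Delta,\Delta)\,du .
\end{equation}
We shall show, in four steps, that
\begin{equation}\label{compare}
\tilde\tau_{ij}^2=\tau_{ij}^2-\lambda H_{ij}+o(\lambda).
\end{equation}
We drop the indices on $\tau,\tilde\tau,H$ and set $\tau_\lambda=\tau-\lambda H/(2\tau)$.

\emph{(i) Proper times in $\cB$.} By (\ref{h}), the straight segment from $z_i$ to $z_j$ has length $\tau_\lambda+o(\lambda)$. No causal curve in $\cB$ between these events is longer than $\tau_\lambda+o(\lambda)$. To see this, let $U=\Delta/\tau$, extend $h$ smoothly to $\mathbb R^4$, and choose a smooth $\psi_1$ with $U^\mu\partial_\mu\psi_1=-h(U,U)/2$. The function $\psi=-\eta(U,z)+\lambda\psi_1$ satisfies
\begin{equation}
g^{-1}(d\psi,d\psi)=-1+o(\lambda),\qquad \psi(z_j)-\psi(z_i)=\tau_\lambda .
\end{equation}
The reverse Cauchy-Schwarz inequality gives $\sqrt{-g(X,X)}\le(1+o(\lambda))\,d\psi(X)$ for future causal $X$, and the bound follows by integration.

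\emph{(ii) Lower bound on $\tilde\tau$.} The image of the straight segment is part of a timelike curve from $F(z_-)$ to $F(z_+)$. By (\ref{star}) it lies in $|\hat y|\le2C$, $\hat y^0\le C$. In particular $|Y_i|,|Y_j|\le5C/2$. Along it $-\tg(X,X)\le-\eta(X,X)+\kappa_*|X|^2$, and the right side is minus a constant Lorentzian metric. The reverse triangle inequality for that metric gives
\begin{equation}
(\tau_\lambda+o(\lambda))^2\le\tilde\tau^2+\kappa_*|\tilde\Delta|^2 .
\end{equation}
Hence $\tilde\tau\ge3$ for small $\epsilon$, and $\tilde U=\tilde\Delta/\tilde\tau$ is a future unit vector with bounded components. The function $-\eta(\tilde U,Y)$ then has squared gradient $-1+O(|\kappa|)$, and its differential along the curve is at most a constant times $d\hat y^0$. Arguing as in (i) and using (\ref{kappa}), we obtain
\begin{equation}\label{lower}
\tau_\lambda+o(\lambda)\le\tilde\tau+O(\delta).
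\end{equation}

\emph{(iii) The straight segment of the extension lies in $F(\cB)$.} Let $\chi$ be the segment from $Y_i$ to $Y_j$ that is straight in the coordinates $Y$. It lies in $|Y|<3C$ and, by (ii), is future timelike for small $\epsilon$. So $\hat y^0\le C$ along it. Its maximal initial part inside the open set $F(\cB)$ is the image of a future timelike curve $c$ in $\cB$ starting at $z_i$.

Let $z$ be a point of $c$ and put $\zeta=z^0+14\ge4$. Since $z_i^0\ge-10$ and $|\mathbf z_i|\le1$, causality gives $|\mathbf z|\le\zeta-3+O(\lambda)$. Therefore
\begin{equation}
-\eta(z-z_-,z-z_-)=(\zeta-|\mathbf z|)(\zeta+|\mathbf z|)\ge(3-O(\lambda))\,\zeta .
\end{equation}
For small $\epsilon$ the straight segment from $z_-$ to $z$ is thus $g$-timelike, with length at least $\sqrt{2\zeta}$. By (\ref{star}) applied to its image, this length is at most $2\hat y^0(F(z))\le2C$. It follows that $|\mathbf z|\le\zeta\le2C^2$.

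So $c$ stays in a compact subset of $\cB$. The initial part of $\chi$ is then closed as well as open, and it is all of $\chi$. Since $F$ is injective, $c$ ends at $z_j$.

\emph{(iv) Upper bound on $\tilde\tau$.} Parametrize $\chi$ linearly by $u\in[0,1]$. Its length is $\tilde\tau+O(\int|\kappa|\,du)$. By (\ref{star}) and $|D\Phi|\le5/4$, we have $d\hat y^0/du\ge\frac25|\tilde\Delta|>1$, so the error is $O(\delta)$. As $\chi$ and $c$ have the same length, step (i) gives
\begin{equation}
\tilde\tau+O(\delta)\le\tau_\lambda+o(\lambda).
\end{equation}
Together with (\ref{lower}) and $\delta=o(\lambda)$, this proves (\ref{compare}).

\subsection{Failure of the parallelogram law}

The events $z_2,z_3,z_5,z_4$ form a parallelogram, since $z_2+z_5=z_3+z_4$. Put $v_i=Y_i-Y_2$ and $W=v_5-v_3-v_4$. By (\ref{compare}) and polarization,
\begin{equation}
\eta(v_i,v_j)=\eta(z_i-z_2,z_j-z_2)+O(\lambda),
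\end{equation}
and so $\eta(W,v_i)=O(\lambda)$. The vectors $z_i-z_2$ with $i=1,4,5,6$ form a basis, so the Gram matrix of $v_1,v_4,v_5,v_6$ tends to an invertible matrix. The components of $W$ in this basis are therefore $O(\lambda)$, and
\begin{equation}
\tilde\tau_{25}^2+\tilde\tau_{34}^2-\tilde\tau_{23}^2-\tilde\tau_{24}^2-\tilde\tau_{35}^2-\tilde\tau_{45}^2=\eta(W,W)=O(\lambda^2),
\end{equation}
where the first equality is an algebraic identity. The same combination of the $\tau_{ij}^2$ vanishes. Thus (\ref{compare}) requires
\begin{equation}\label{defect}
\mathcal D\equiv H_{25}+H_{34}-H_{23}-H_{24}-H_{35}-H_{45}=0 .
\end{equation}

On the other hand, $\mathcal D$ can be computed. In the plane $z^1=z^3=0$, with $u=z^2$, we have $h=\varphi(u)(dz^0)^2+\xi(u)\,du^2$, where $\varphi=b(1+\nu^2u^2)^{\sigma/2}$ and $\xi$ is even. Denoting averages over $[0,1]$ by bars,
\begin{equation}
H_{25}=144\,b,\quad H_{34}=16\bar\varphi+4\bar\xi,\quad H_{23}=H_{45}=16\bar\varphi+\bar\xi,\quad H_{24}=H_{35}=64\bar\varphi+\bar\xi .
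\end{equation}
Hence
\begin{equation}
\mathcal D=144\,b\int_0^1\Big[1-(1+\nu^2u^2)^{\sigma/2}\Big]du\ne0 .
\end{equation}
This contradicts (\ref{defect}) and proves the Lemma.

\subsection{H\"older and Sobolev metrics}

It remains to see that each regularity excluded by the Proposition would produce the sequence excluded by the Lemma. For small $\epsilon$, all the cubes $Q$ lie in the fixed ball $V'=\{|y|\le3d/4\}$.

Suppose first that $\tg\in\cC^\alpha$ with $\alpha>\sigma$, and take any good interval. If $\alpha\le1$, let $T$ be the value of $\tg$ at the center of $Q$, so that $\delta=O(\varrho^\alpha)$. If $\alpha>1$, let $T$ be the first-order Taylor polynomial, so that $S=O(\varrho)$ and $\delta=O(\varrho^\alpha+\varrho^2)$. If $\tg\in C^1$ and $\sigma\le1$, the latter choice gives $\delta=o(\varrho)$. In all cases $\delta=o(\lambda)$ and $\sup_Q|\tg-T|\to0$.

Suppose next that $\tg\in W^{m,p}$ with $m-3/p\ge\sigma$. Lowering $p$, we may assume $m-3/p=\sigma$, so that $mp>3$. In the unscaled coordinates $y$ let
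\begin{equation}
J=|\partial\tg|^p\quad(m=1),\qquad J=|\partial^2\tg|^p+|\partial\tg|^{2p}\quad(m=2).
\end{equation}
Then $J\in L^1(V')$. For $m=2$ this uses the Gagliardo-Nirenberg embedding $L^\infty\cap W^{2,p}\subset W^{1,2p}$ \cite{Nirenberg}.

By (\ref{star}), the $y^0$ coordinates of the centers of different cubes differ by at least half the elapsed proper time, hence by at least $7\varrho$. The cubes therefore overlap a bounded number of times. Their union has volume $O(\varrho^3)$, so the sum of the integrals of $J$ over them tends to zero. As there are at least $\ell/(56\varrho)$ good cubes, one of them has $\int J\,d^4y=o(\varrho)$. In the rescaled coordinates of that cube,
\begin{equation}\label{small}
\|\partial^m\tg\|_{L^p(Q)}=o(\varrho^{\,m-3/p})=o(\lambda),\qquad\text{and, if } m=2,\quad \|\partial\tg\|^2_{L^{2p}(Q)}=o(\lambda).
\end{equation}

Let $T$ be the polynomial of degree $m-1$ for which $\tg-T$ and its derivatives of order less than $m$ have zero mean on $Q$. Then $S=0$ if $m=1$, and $S^2=o(\lambda)$ by (\ref{small}) if $m=2$. Uniform continuity of $\tg$ on $V'$ now gives $\sup_Q|\tg-T|\to0$. Poincar\'e's inequality gives $\|\tg-T\|_{W^{m,p}(Q)}=o(\lambda)$. Since $mp>3$, the space $W^{m,p}$ embeds in $L^\infty$ on the three-dimensional slices of constant $\hat y^0$. Integrating over $\hat y^0$, we find $\delta=o(\lambda)$ again. This completes the proof of the Proposition and of the Theorem.

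\section{Consequences for the quintessential core}

For $k\ge2$ we have $\sigma=-(3\omega+1)$. The best H\"older exponent of an extension is then independent of $M,q,a,k,n$, and it determines the state parameter. There are three regimes.
\begin{itemize}
\item For $-2/3<\omega<-1/3$, no extension has a Lipschitz metric.
\item For $\omega=-2/3$, a Lipschitz extension exists but no $C^1$ one does. This closes the gap left in \cite{Antonelli} for this solution.
\item For $-1<\omega<-2/3$, a $C^1$ extension exists, and the optimal class is $C^{1,-3\omega-2}$.
\end{itemize}
In all three regimes the extension (\ref{cart}) lies in $C^0\cap W^{1,2}_{\rm loc}\cap W^{2,1}_{\rm loc}$. Its Einstein tensor is therefore a locally integrable function, and the field equations hold across the axis with no point source. The Proposition uses only (\ref{AB}), so the same local obstruction holds when the Kiselev term is added to any other core with $f=1+O(r^2)$.

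Even in the $C^1$ regime, the origin does not behave as a regular center. By (\ref{geo}), a radial geodesic with $E=1$ obeys $\dot r^2=1-f\simeq br^\sigma$. Since $\sigma<2$, it leaves the axis from rest and reaches a finite radius in finite proper time. In the innermost static region, the function
\begin{equation}
\psi=t-\int_0^r\frac{\sqrt{1-f}}{f}\,dr
\end{equation}
is $C^1$ across the axis and satisfies $g^{-1}(d\psi,d\psi)=-1$. The proper time of a causal curve there is thus at most the increase of $\psi$. Equality holds along the axis and along the outgoing geodesics with $E=1$. A particle may therefore rest on the axis and leave it at any instant, in any direction, and each of these worldlines maximizes proper time in that region. This is a relativistic counterpart of Norton's dome \cite{Norton}.

From these results, the loss of regularity noticed in \cite{Maluf} has an exact, coordinate-independent size, which no choice of extension can reduce. Our analysis concerns the exact static solution and says nothing about its stability. The corresponding exponents for accreting or rotating black holes are left for future work.

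\end{document}
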